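\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\WFh{\WF_h}

\title[A short proof of spectral gaps]{A short proof of the spectral gaps\\ for normally hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyatlov's theorem that a codimension~2 symplectic normally
hyperbolic trapped set with smooth tails has a resonance free strip of optimal width,
in which the resolvent is $o(h^{-2})$. The proof applies one elementary estimate for
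damped equations twice. The same argument gives the deeper strips under a pinching
condition, without the hypothesis of $r$-normal hyperbolicity.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

The subject of this note is \emph{spectral gaps}, that is, strips free of resonances,
for operators whose classical flow has a \emph{normally hyperbolic trapped set}.
For smooth incoming and outgoing tails of codimension~1, a gap was obtained by
Wunsch and Zworski~\cite{wu-zw}. Nonnenmacher and Zworski~\cite{no-zw} found its optimal
width, under weaker hypotheses. Both papers use exotic symbol classes.
Dyatlov~\cite{gaps} treated smooth tails within the standard calculus, obtaining the
optimal width together with an $o(h^{-2})$ resolvent bound; see also~\cite[\S6.3]{res}.

Dyatlov's argument has three steps. A damped equation shows that a quasimode $u$
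satisfies $\Theta u=\mathcal O(h)$, where $\Theta$ quantizes a defining function of the
outgoing tail. Next, test functions on shrinking scales show that the defect measure
of $u$ is Lipschitz transversally to the trapped set. Finally, this bound is compared
with the evolution of the measure over long times. Hintz~\cite{hintz}, following a sketch
of Vasy, carried out these steps by positive commutators, and Jia~\cite{jia} reduced the
loss in Hintz's estimate by means of a calculus on a blown-up phase space.

We keep the damped equation of the first step and replace the other two steps by an
algebraic identity, which shows that $u$ solves a damped equation as well. This gives
the first gap (Theorem~\ref{t:gap1}) using one fixed cutoff near the trapped set.
There are no defect measures, no Lipschitz bound, and no comparison of growth rates
for large times. The deeper gaps of~\cite{gaps} (Theorem~\ref{t:gap2}) follow in the same
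way. For these, \cite{gaps} constructs intertwining operators to all orders in~$h$ by
solving transport equations, which requires $r$-normal hyperbolicity. We need neither the
construction nor the hypothesis. In the related setting of contact Anosov flows, bands of
resonances were obtained without that hypothesis by Faure and Tsujii, see~\cite{fa-ts}.

\smallsection{Motivation}
A gap with a polynomial resolvent bound gives exponential decay of waves, up to finitely
many modes. Its width is the decay rate, and the power of $h$ counts the derivatives
lost. The main examples are Kerr and Kerr--de Sitter black holes~\cite{wu-zw,vasy,kdsu}.
The reduction of scattering problems to the compact model below is explained in the
introduction of~\cite{gaps}.

\smallsection{Setup}
We work in the setting of~\cite{gaps}. On a compact manifold $X$ with a smooth density,
consider self-adjoint operators $P,Q\in\Psi^0_h(X)$ with principal symbols $p$ and
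$q\geq 0$. We assume that $q$ is positive near fiber infinity, and use this only through
the ellipticity of $p-iq$ there. \emph{Resonances} are the poles of
$$
R(\lambda):=(P-iQ-\lambda)^{-1}:L^2(X)\to L^2(X),\qquad \lambda=\mathcal O(h).
$$
All norms of functions and operators are taken in $L^2(X)$. The dynamical hypotheses
concern two sets $\Gamma_\pm\subset T^*X$. With $K:=\Gamma_+\cap\Gamma_-$ and
$K_0:=K\cap\{p=0\}$, they are:
\begin{enumerate}
\item\label{a:1} $\Gamma_\pm$ are smooth orientable hypersurfaces whose intersections with
$\{p=q=0\}$ are compact;
\item\label{a:2} for $\rho\in\{p=0\}\setminus\Gamma_\pm$, the half-trajectory
$\{e^{\mp tH_p}(\rho)\mid t\geq0\}$ meets $\{q>0\}$;
\item\label{a:3} $H_p$ is tangent to $\Gamma_+$ and to $\Gamma_-$;
\item\label{a:4} $\Gamma_+$ is transversal to $\Gamma_-$, and $\WFh(Q)\cap K_0=\emptyset$;
\item\label{a:5} the submanifold $K$ is symplectic;
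\item\label{a:6} there are numbers $0<\nu_{\min}\leq\nu_{\max}$ such that for each
$\varepsilon>0$, some $C$, and all $\rho\in K_0$, $v\in T_\rho\Gamma_\pm/T_\rho K$, $t\geq 0$,
$$
C^{-1}e^{-(\nu_{\max}+\varepsilon)t}|v|\leq |de^{\mp tH_p}\cdot v|
\leq Ce^{-(\nu_{\min}-\varepsilon)t}|v|.
$$
\end{enumerate}
By~\eqref{a:1}, \eqref{a:3}, and~\eqref{a:4}, the set $K_0$ is compact and flow invariant,
so~\eqref{a:6} makes sense. It holds with the expansion rates $\nu_{\min},\nu_{\max}$
defined in~\cite{gaps}.

\smallsection{Results}
The first theorem is~\cite[Theorem~1]{gaps}, with $o(h^{-2})$ sharpened to a power saving.

\begin{theo}
\label{t:gap1}
For all $\varepsilon,C_0>0$ there exist $\theta,C>0$ such that for small $h$,
$$
\|R(\lambda)\|\leq Ch^{-2+\theta}\quad\text{if}\quad
|\lambda|\leq C_0h,\quad \Im\lambda\geq-(\nu_{\min}-\varepsilon)h/2.
$$
\end{theo}

The second is~\cite[Theorem~2]{gaps}, with $r$-normal hyperbolicity removed.

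\begin{theo}
\label{t:gap2}
Let $m\geq1$ be an integer with $(m-\frac12)\nu_{\max}<(m+\frac12)\nu_{\min}$.
For all $\varepsilon,C_0>0$ there exists $C$ such that for small $h$, we have
$\|R(\lambda)\|\leq Ch^{-m-2}$ if
$$
|\lambda|\leq C_0h,\quad
-(m+\tfrac12)\nu_{\min}+\varepsilon\leq h^{-1}\Im\lambda\leq-(m-\tfrac12)\nu_{\max}-\varepsilon.
$$
\end{theo}

\smallsection{Ideas of the proofs}
Take defining functions $\varphi_\pm$ of $\Gamma_\pm$ with
$H_p\varphi_\pm=\mp c_\pm\varphi_\pm$ and $c_\pm>\nu_{\min}-\varepsilon$. Let $\Theta,W,B$
quantize $\varphi_+$, $c_+$, and $c_-\varphi_-/\{\varphi_+,\varphi_-\}$.
If $(P-\lambda)u=0$ near $K_0$ and $v:=h^{-1}\Theta u$, then for some bounded operator $E$,
$$
(P-ihW-\lambda)v=hEu,\qquad (P-B\Theta-\lambda)u=-hBv.
$$
The first equation comes from~\cite[\S3]{gaps} and has damping $c_+$. The second one is a
tautology, but it is damped too: $B$ and $\Theta$ do not commute, and the imaginary part
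of $B\Theta$ is $hc_-/2$ on $K_0$ to leading order. For
$h^{-1}\Im\lambda>-\nu_{\min}/2$, we can therefore bound $v$ by $Eu$ and $u$ by $Bv$.
As the symbol of $B$ vanishes on $K$, the two bounds force $u$ to be negligible
near~$K_0$. In the model case $P=\frac hi(x\partial_x+\frac12)$ we have
$\Theta=\frac hi\partial_x$, $B=x$, and $P-B\Theta$ is the constant $-ih/2$.

The nearest precedent for the second equation that we know of is~\cite[\S8]{nhp}. There,
under $r$-normal hyperbolicity, the threshold $\nu_{\min}/2$ comes from a commutator
estimate on the range of a Fourier integral projector annihilated by $\Theta$, by
integration along the flow of $H_{\varphi_+}$. Subtracting $B\Theta$ has the effect of
that integration and needs no projector.

\section{Preliminaries}
\label{s:prelim}

We use the standard semiclassical calculus, see~\cite{e-z} and~\cite[Appendix~E]{res}.
As in~\cite{gaps}, symbols have expansions in integer powers of $h$. We write $\sigma$ for
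the principal symbol and $\Psi^{\comp}_h$ for the compactly microlocalized operators.
Our sign convention is
$$
\{f,g\}=H_fg,\qquad \sigma(h^{-1}[F,G])=-i\{\sigma(F),\sigma(G)\}.
$$
Put $\Im L:=\frac1{2i}(L-L^*)$. If $L\in\Psi_h^0$ has real principal symbol, its
\emph{damping} is
$$
\gamma(L):=-\sigma(h^{-1}\Im L).
$$
For a family $w=w(h)$ with polynomially bounded norm and an open set $U\subset T^*X$, we
write `$w=\mathcal O(h^s)$ in $U$' if $\|Zw\|=\mathcal O(h^s)$ for all
$Z\in\Psi^{\comp}_h$ with $\WFh(Z)\subset U$, and likewise for $o(h^s)$.

Besides the calculus, we quote two textbook facts. The first is the sharp G\aa rding
inequality~\cite[Theorem~4.32]{e-z}, \cite[Appendix~E]{res}: if $F\in\Psi^0_h$ and
$\sigma(F)\geq0$, then $\Re\langle Fw,w\rangle\geq-Ch\|w\|^2$. Applied to $Q$, it gives a
constant $C_1>0$ such that
\begin{equation}
\label{e:upper}
\|R(\lambda)\|\leq h^{-1}\quad\text{if }\Im\lambda\geq C_1h.
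\end{equation}
For $\lambda=\mathcal O(h)$ the operator $P-iQ-\lambda$ is elliptic at fiber infinity,
hence Fredholm, and its index is zero by~\eqref{e:upper}. To show that $R(\lambda)$ exists
and to bound it, it is thus enough to bound $P-iQ-\lambda$ from below.

The second fact is propagation of singularities combined with the elliptic estimate,
see~\cite[Propositions~2.4 and~2.5]{zeta} or~\cite[Appendix~E]{res}.

\begin{prop}
\label{p:prop}
Let $L,Y,Z,Z'\in\Psi^0_h$, where $\Re\sigma(L)=p$ and $\Im\sigma(L)\leq0$. Suppose that for
each $\rho\in\WFh(Z)$ there is $t\geq0$, with $t=0$ if $\rho$ is at fiber infinity, such that
$L$ or $Z'$ is elliptic at $e^{-tH_p}(\rho)$ and $Y$ is elliptic at $e^{-sH_p}(\rho)$ for
$0\leq s\leq t$. Then, uniformly for $\lambda=\mathcal O(h)$,
$$
\|Zw\|\leq C\|Z'w\|+Ch^{-1}\|Y(L-\lambda)w\|+\mathcal O(h^\infty)\|w\|.
$$
\end{prop}

\subsection{Dynamical preliminaries}
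\label{s:dynamics}

The following defining functions are those of~\cite[Lemma~4.1]{wu-zw}
and~\cite[Lemma~5.1]{nhp}. We include the usual averaging proof.

\begin{lemm}
\label{l:phi}
Let $0<\varepsilon<\nu_{\min}$. There exist real functions
$\varphi_\pm,c_\pm\in C_0^\infty(T^*X)$ and a relatively compact open set $V\supset K_0$,
disjoint from $\WFh(Q)$, such that near $\overline V$,
$$
\begin{gathered}
\Gamma_\pm=\{\varphi_\pm=0\},\qquad \{\varphi_+,\varphi_-\}\neq0,\\
H_p\varphi_\pm=\mp c_\pm\varphi_\pm,\qquad
\nu_{\min}-\varepsilon<c_\pm<\nu_{\max}+\varepsilon.
\end{gathered}
$$
\end{lemm}

\begin{proof}
By~\eqref{a:1}, $\Gamma_\pm$ have defining functions $\psi_\pm$ near $K_0$.
By~\eqref{a:3}, $H_p\psi_\pm=\mp\alpha_\pm\psi_\pm$ with smooth $\alpha_\pm$. For $T>0$,
define near $K_0$
$$
c_\pm:=\frac1T\int_0^T\alpha_\pm\circ e^{tH_p}\,dt,\qquad
g_\pm:=\int_0^T\Big(1-\frac tT\Big)\alpha_\pm\circ e^{tH_p}\,dt.
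$$
Then $H_pg_\pm=c_\pm-\alpha_\pm$, so $\varphi_\pm:=e^{\mp g_\pm}\psi_\pm$ satisfies
$H_p\varphi_\pm=\mp c_\pm\varphi_\pm$. On $K_0$ we have
$d\psi_\pm\circ de^{TH_p}=e^{\mp Tc_\pm}d\psi_\pm$, and $|d\psi_\pm|$ is a norm on
$T\Gamma_\mp/TK$. Hence~\eqref{a:6} gives the bounds on $c_\pm$ on $K_0$ once $T$ is large.
By~\eqref{a:4} and~\eqref{a:5}, $\{\varphi_+,\varphi_-\}\neq0$ on $K_0$. It remains to take
$V$ small and to cut the functions off away from~$\overline V$.
\end{proof}

Put
$$
r:=\varphi_+^2+\varphi_-^2+p^2,\qquad U_\delta:=V\cap\{r<\delta^2\}.
$$
The zero set of $r$ in $\overline V$ is $K_0$, so we can fix $\delta_0>0$ such that
$U:=U_{\delta_0}$ has closure in $V$. Let
$$
\Lambda:=U\cap\Gamma_+\cap\{p=0\}.
$$
On $\Lambda$ we have $dr=2\varphi_-\,d\varphi_-$, and so $H_pr=2c_-r$. Since $r=\delta_0^2$ on
$\partial U$, it follows that
\begin{equation}
\label{e:back}
\rho\in\Lambda\quad\Longrightarrow\quad
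e^{-tH_p}(\rho)\in\Lambda\ \text{ for }t\geq0,\quad
\lim_{t\to+\infty}r(e^{-tH_p}(\rho))=0.
\end{equation}
Now take a real $b\in C_0^\infty(T^*X)$ and define $\tilde p$ by
$$
b=\frac{c_-\varphi_-}{\{\varphi_+,\varphi_-\}}\quad\text{on }V,\qquad
\tilde p:=p-b\varphi_+.
$$
On $\Lambda$ we have $H_{\tilde p}\varphi_-=c_-\varphi_--b\{\varphi_+,\varphi_-\}=0$, and so
$H_{\tilde p}r=0$. Moreover,
\begin{equation}
\label{e:b}
b=\mathcal O(\delta),\qquad \{\varphi_+,b\}=c_-+\mathcal O(\delta)\qquad\text{on }U_\delta.
\end{equation}
Fix a smooth nonincreasing function $\chi$ with $\chi(0)=1$ and $\chi=0$ on
$[\frac12,\infty)$. For $0<\delta<\delta_0$, let $a:=\chi(r/\delta^2)\in C_0^\infty(U_\delta)$,
and take $A\in\Psi^{\comp}_h$ with $\sigma(A)=a$ and $\WFh(A)\subset U_\delta$.
Our formulas for the derivatives of $r$ give
\begin{equation}
\label{e:a}
H_pa\leq0,\qquad H_{\tilde p}a=0\qquad\text{on }\Lambda.
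\end{equation}

\subsection{Basic estimates}

Here $\delta$ is fixed. We say that a polynomially bounded family $w$ is
\emph{concentrated on $\Lambda$} if $w=\mathcal O(1)$ in $U$ and $w=o(1)$ in
$U\setminus\Lambda$. We begin with routine consequences of propagation of singularities;
compare~\cite[\S2.3]{gaps}.

\begin{lemm}
\label{l:reduce}
Let $\lambda=\mathcal O(h)$.

1. If $\|(P-iQ-\lambda)u\|=o(h^{s+1})\|u\|$ with $s\geq0$, then $\|u\|\leq C\|Au\|$ for
small~$h$. If also $\|u\|=\mathcal O(1)$, then $u=o(h^s)$ in $U\setminus\Lambda$.

2. Let $w$ be polynomially bounded, with $\|Aw\|=\mathcal O(1)$ and $w=o(1)$ in
$U\setminus\Lambda$. If $(P-ihW-\lambda)w=\mathcal O(h)$ in $U$ for some $W\in\Psi^0_h$, then
$w$ is concentrated on~$\Lambda$.
\end{lemm}

\begin{proof}
1. Suppose that a backward trajectory stays in the compact set $\{p=q=0\}$. The full
trajectories of its limit points also stay in this set, so these points lie in $K_0$
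by~\eqref{a:2}. Thus every backward trajectory reaches a point where $L:=P-iQ$ or $A$ is
elliptic. Proposition~\ref{p:prop} with $Y=Z=1$, $Z'=A$ gives the first claim.
By~\eqref{a:2}, every backward trajectory starting in $U\setminus\Lambda$ meets the elliptic
set of $L$. The proposition with $Y=1$, $Z'=0$ gives the second claim.

2. By~\eqref{e:back}, the backward trajectory of any $\rho\in\Lambda$ reaches $\{a\neq0\}$
without leaving $U$. Proposition~\ref{p:prop} with $L=P-ihW$, $Z'=A$, and $\WFh(Y)\subset U$
shows that $w=\mathcal O(1)$ near $\rho$.
\end{proof}

The only estimate that we need at the trapped set is the following one. Note that $A$ is
the same on both sides and that the constants are explicit.

\begin{lemm}
\label{l:damped}
Let $w$ be concentrated on $\Lambda$.

1. If $Z\in\Psi^0_h$ and $|\sigma(Z)|\leq M$ on $U_\delta$, then $\|AZw\|\leq M\|Aw\|+o(1)$.

2. Let $L\in\Psi^0_h$ have real principal symbol $\ell$, and let
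$\lambda/h\to\omega\in\mathbb C$. If $H_\ell a\leq0$ on $\Lambda$ and
$\gamma(L)+\Im\omega\geq\kappa>0$ on $U_\delta$, then
$$
\kappa\|Aw\|\leq h^{-1}\|A(L-\lambda)w\|+o(1).
$$
\end{lemm}

\begin{proof}
Suppose that $F\in\Psi^{\comp}_h$ is self-adjoint, $\WFh(F)\subset U$, and $\sigma(F)\geq0$
on $\Lambda$. We claim that
\begin{equation}
\label{e:positive}
\liminf_{h\to0}\,\langle Fw,w\rangle\geq0.
\end{equation}
Applying to $w$ a cutoff microlocalized in $U$ and equal to 1 microlocally near $\WFh(F)$,
we may assume that $\|w\|=\mathcal O(1)$. For $\eta>0$, the set $\{\sigma(F)\leq-\eta\}$ is a
compact subset of $U\setminus\Lambda$. So there is $G\in\Psi^{\comp}_h$ with
$\WFh(G)\subset U\setminus\Lambda$ and $\sigma(F+G)\geq-\eta$. As $\|Gw\|=o(1)$, G\aa rding's
inequality gives $\langle Fw,w\rangle\geq-\eta\|w\|^2-o(1)$, which proves~\eqref{e:positive}.

For part~1, take $F=M^2A^*A-Z^*A^*AZ$. For part~2, take
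$$
F=-h^{-1}\Im\big(A^*A(L-h\omega)\big)-\kappa A^*A,
$$
whose principal symbol is $(\gamma(L)+\Im\omega-\kappa)a^2-aH_\ell a$.
Since $\lambda=h\omega+o(h)$, \eqref{e:positive} gives
$\kappa\|Aw\|^2\leq h^{-1}\|A(L-\lambda)w\|\,\|Aw\|+o(1)$, and the result follows.
\end{proof}

\section{First gap}
\label{s:gap1}

Take self-adjoint $\Theta,W,B\in\Psi^{\comp}_h$ with principal symbols $\varphi_+,c_+,b$, and
put $D:=h^{-1}\Theta$. Near $\overline U$, the operators $[P,D]$ and $iW\Theta$ have the same
principal symbol $ic_+\varphi_+$. Hence for some $E\in\Psi^{\comp}_h$,
\begin{equation}
\label{e:comm}
(P-ihW)D=DP+hE+\mathcal O(h^\infty)\quad\text{microlocally on }U.
\end{equation}
None of these operators depends on $\delta$. The operators $P-ihW$ and $P-B\Theta$ have
principal symbols $p$ and $\tilde p$. Since $\Im(B\Theta)=\frac1{2i}[B,\Theta]$, their
dampings are
\begin{equation}
\label{e:damping}
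\gamma(P-ihW)=c_+,\qquad \gamma(P-B\Theta)=\tfrac12\{\varphi_+,b\}.
\end{equation}

\begin{lemm}
\label{l:main}
For each compact $\Omega\subset\{\Im\omega>-\nu_{\min}/2\}$ there exists $C$ such that
$\|R(\lambda)\|\leq Ch^{-2}$ for small $h$ and $\lambda\in h\Omega$.
\end{lemm}

\begin{proof}
Otherwise, along a sequence $h\to0$ there are $\lambda$ and $u\neq0$ with
$$
\|(P-iQ-\lambda)u\|=o(h^2)\|u\|,\qquad \lambda/h\to\omega\in\Omega.
$$
Take $\varepsilon$ in Lemma~\ref{l:phi} so small that
$2\kappa:=\frac12(\nu_{\min}-\varepsilon)+\Im\omega>0$, and let $M:=\sup|\sigma(E)|$.
By~\eqref{e:b}, we can fix $\delta$ so small that both dampings in~\eqref{e:damping} are at
least $\kappa-\Im\omega$ on $U_\delta$, and
\begin{equation}
\label{e:small}
M\beta<\kappa^2,\qquad\text{where }\beta:=\sup\nolimits_{U_\delta}|b|.
\end{equation}

Put $v:=Du$. By part~1 of Lemma~\ref{l:reduce}, we may normalize $u$ so that
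$$
\|Au\|+\|Av\|=1,
$$
and then $\|u\|=\mathcal O(1)$, while $u=o(h)$ and $v=o(1)$ in $U\setminus\Lambda$.
As $(P-\lambda)u=o(h^2)$ in $U$, \eqref{e:comm} and the definition of $v$ give, in $U$,
\begin{align}
\label{e:v}
(P-ihW-\lambda)v&=hEu+o(h),\\
\label{e:u}
(P-B\Theta-\lambda)u&=-hBv+o(h).
\end{align}
The family $u$ is concentrated on $\Lambda$. So is $v$, by~\eqref{e:v} and part~2 of
Lemma~\ref{l:reduce}. In view of~\eqref{e:a}, Lemma~\ref{l:damped} applies to both equations:
\begin{align*}
\kappa\|Av\|&\leq\|AEu\|+o(1)\leq M\|Au\|+o(1),\\
\kappa\|Au\|&\leq\|ABv\|+o(1)\leq\beta\|Av\|+o(1).
\end{align*}
By~\eqref{e:small}, $\|Au\|$ and $\|Av\|$ both tend to zero, contradicting the normalization.
\end{proof}

Theorem~\ref{t:gap1} now follows by complex interpolation. This is a familiar device for
resolvent bounds, see~\cite{ta-zw} and the remarks after~\cite[Theorem~2]{gaps}.

\begin{proof}[Proof of Theorem~\ref{t:gap1}]
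The values of $\omega=\lambda/h$ in the theorem form a compact subset of
$\{\Im\omega>-\nu_{\min}/2\}$. For large $y\geq C_1+1$, this set lies in a disk
$\{|\omega-iy|\leq r_1\}$ with $1<r_1<y+\nu_{\min}/2$. Fix $r_2\in(r_1,y+\nu_{\min}/2)$.
By Lemma~\ref{l:main}, $R(h\omega)$ is holomorphic and bounded by $Ch^{-2}$ for
$|\omega-iy|\leq r_2$. By~\eqref{e:upper}, it is bounded by $h^{-1}$ for $|\omega-iy|\leq1$.
Hadamard's three circles theorem, applied to $\langle R(h\omega)f,g\rangle$ for unit vectors
$f,g$, gives
$$
\|R(h\omega)\|\leq Ch^{-2+\theta}\quad\text{for }|\omega-iy|\leq r_1,\qquad
\theta:=1-\frac{\log r_1}{\log r_2}>0.
\qedhere
$$
\end{proof}

\section{Further gaps}
\label{s:gap2}

To prove Theorem~\ref{t:gap2}, we replace the pair $u,Du$ by $u,Du,\dots,D^{m+1}u$.
Such ladders are used in~\cite{dfg} and~\cite[\S4]{gaps}, where they intertwine the
equations exactly or modulo $\mathcal O(h^\infty)$. For us it suffices that the errors are
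triangular.

\begin{lemm}
\label{l:ladder}
There exist $E_{kj}\in\Psi^{\comp}_h$, $0\leq j<k$, independent of $\delta$, such that
$$
(P-ihkW)D^k=D^kP+h\sum_{j<k}E_{kj}D^j+\mathcal O(h^\infty)\quad\text{microlocally on }U.
$$
\end{lemm}

\begin{proof}
The case $k=0$ is trivial. By~\eqref{e:comm}, microlocally on $U$,
$$
(P-ih(k+1)W)D=D(P-ihkW)+h(E+ik[D,W])+\mathcal O(h^\infty).
$$
Multiply on the right by $D^k$, insert the formula for $k$, and write
$DE_{kj}=E_{kj}D+[D,E_{kj}]$. Since $[D,Z]\in\Psi^{\comp}_h$ for all $Z\in\Psi^0_h$, we obtain
the formula for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap2}]
If the theorem fails, then along a sequence $h\to0$ there are $\lambda$ and $u\neq0$ with
$\|(P-iQ-\lambda)u\|=o(h^{m+2})\|u\|$ and $\lambda/h\to\omega$, where for some
$\kappa>0$ and a new, smaller $\varepsilon\in(0,\nu_{\min})$,
$$
-(m+\tfrac12)(\nu_{\min}-\varepsilon)+2\kappa\leq\Im\omega
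\leq-(m-\tfrac12)(\nu_{\max}+\varepsilon)-2\kappa.
$$
Use this $\varepsilon$ in Lemma~\ref{l:phi}, and put
$$
L_k:=P-ihkW-B\Theta\quad(0\leq k\leq m),\qquad L_{m+1}:=P-ih(m+1)W.
$$
By~\eqref{e:b} and~\eqref{e:damping}, $\gamma(L_k)=kc_++\frac12c_-+\mathcal O(\delta)$ on
$U_\delta$ for $k\leq m$, and $\gamma(L_{m+1})=(m+1)c_+$. So for small $\delta$ we have on
$U_\delta$
\begin{equation}
\label{e:signs}
\gamma(L_k)+\Im\omega\leq-\kappa\quad(k<m),\qquad
\gamma(L_k)+\Im\omega\geq\kappa\quad(k=m,m+1).
\end{equation}

Put $u_k:=D^ku$ and $N_k:=\|Au_k\|$ for $0\leq k\leq m+1$. By part~1 of
Lemma~\ref{l:reduce}, we may normalize $u$ so that $\sum_kN_k=1$. Then
$\|u\|=\mathcal O(1)$ and $u=o(h^{m+1})$ in $U\setminus\Lambda$, so each $u_k$ is $o(1)$ in
$U\setminus\Lambda$. Lemma~\ref{l:ladder} gives
$$
(P-ihkW-\lambda)u_k=h\sum_{j<k}E_{kj}u_j+o(h)\quad\text{in }U,\qquad 0\leq k\leq m+1.
$$
By part~2 of Lemma~\ref{l:reduce} and induction on $k$, each $u_k$ is concentrated on
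$\Lambda$. With the convention $u_{m+2}:=0$, $N_{m+2}:=0$, the equations become
$$
(L_k-\lambda)u_k=h\sum_{j<k}E_{kj}u_j-hBu_{k+1}+o(h)\quad\text{in }U.
$$
We apply Lemma~\ref{l:damped} to $(L_k,\lambda)$ for $k=m,m+1$, and to $(-L_k,-\lambda)$ for
$k<m$. Its hypotheses hold by~\eqref{e:a} and~\eqref{e:signs}; the change of sign is allowed
because $H_{\tilde p}a$ vanishes on $\Lambda$. The result is
$$
N_k\leq C_2\sum_{j<k}N_j+C_2\delta N_{k+1}+o(1),\qquad 0\leq k\leq m+1.
$$
Here $C_2$ depends only on $\kappa$, on $\sup|\sigma(E_{kj})|$, and on the constant
in~\eqref{e:b}. In particular it is independent of $\delta$, so we may suppose that $\delta$
was fixed with $\delta\leq\frac14$ and $3C_2\sqrt\delta<1$. Multiply the $k$th inequality by
$\delta^{k/2}$ and sum over $k$. For $S:=\sum_k\delta^{k/2}N_k$ this gives
$$
S\leq3C_2\sqrt\delta\,S+o(1).
$$
Thus $S\to0$, whereas $S\geq\delta^{(m+1)/2}$ by the normalization. This is a contradiction.
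\end{proof}

\end{document}
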